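\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bQ}{\mathbf{Q}}
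\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\oh}[1]{\widehat{#1}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\Map}{\underline{\mathrm{Map}}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\APerf}{APerf}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Mapping stacks out of cohomologically proper stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Preygel proved that the stack of maps from a flat and formally proper stack $\X$ to a stack with quasi-affine diagonal is algebraic. They also observed that this fails if $\X$ is only assumed to have finite coherent cohomology. We show that in characteristic zero this weaker hypothesis always makes the mapping stack a \emph{formal} algebraic stack. For $\X$ with quasi-affine diagonal over a field, the hypothesis is also necessary. The main step is to prove that the locus over which a formal family of maps algebraizes is Zariski closed and compatible with base change.

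Over a field, we deduce that the mapping stack is algebraic as soon as the closures of the geometric generic points of $\X$ are formally proper. This applies to stacks which are not themselves formally proper.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two theorems about a proper scheme enter into the construction of a space of maps out of it: coherent cohomology is finite, and formal coherent sheaves are algebraic. Halpern-Leistner and Preygel \cite{HLP} turned each into a property of an (almost) finitely presented morphism of stacks $\X\to\sS$. The first, their property (CP), asks that for every noetherian ring $R$ over $\sS$, coherent sheaves on $\X_R$ have finitely generated cohomology in each degree. We call such a morphism \emph{cohomologically proper}. The second, \emph{formal properness}, asks that the derived Grothendieck existence theorem hold after every base change. It implies the first.

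The main theorem of \cite{HLP} says that $\Map_\sS(\X,\Y)$ is algebraic when $\X$ is formally proper and flat (or of finite Tor amplitude) and $\Y$ has quasi-affine diagonal. Cohomological properness is not enough.

\begin{ex}[{\cite[Ex.~1.2.5]{HLP}}]\label{ex:BGa}
Over a field $k$ of characteristic $0$, the stack $B\Ga$ is cohomologically proper. The characters of $\Ga$ over a $k$-algebra are the functions $u\mapsto e^{tu}$ with $t$ nilpotent. So on classical rings
\[
\Map_k(B\Ga,B\Gm)\simeq \Spf k\ps{t}\times B\Gm ,
\]
which is not algebraic.
\end{ex}

The stack in this example is still a formal algebraic stack. We prove that in characteristic zero nothing worse can happen.

\subsection{Formal algebraicity of mapping stacks}

We use the following case of the formal algebraic stacks of \cite{Em}.

\begin{defn}
A limit-preserving fppf stack $\M$ over a noetherian ring $\Lambda$ is \emph{formal algebraic} if its diagonal is representable and there is a surjection $\bigsqcup\Spf B_i\to\M$, representable by smooth algebraic spaces, in which each $B_i$ is noetherian and complete along an ideal $I_i$ with $B_i/I_i$ of finite type over $\Lambda$.

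A derived stack over $\sS$ is \emph{formal algebraic} if it is locally almost finitely presented, nilcomplete and infinitesimally cohesive, it has an almost perfect cotangent complex, and smooth locally on $\sS$ its classical truncation is formal algebraic.
\end{defn}

If the ideals $I_i$ are nilpotent, such a derived stack is algebraic \cite[Thm.~C.0.9]{TV}.

Throughout, $\sS$ is an algebraic derived stack over $\bQ$ which is smooth locally the spectrum of a noetherian ring whose $\pi_0$ is excellent and has a dualizing complex. For instance, $\sS$ can be almost of finite type over a field of characteristic $0$.

\begin{thm*}[Theorem \ref{thm:main}]
Let $\X\to\sS$ be flat and cohomologically proper, and let $\Y\to\sS$ be locally almost finitely presented with quasi-affine diagonal. Then $\Map_\sS(\X,\Y)$ is a formal algebraic stack. It is algebraic if and only if every map $\oh{\X}_V\to\Y$ extends to $\X_V$, for every complete discrete valuation ring $V$ over $\sS$ whose residue field is of finite type over $\sS$.
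\end{thm*}

There is no hypothesis on the stabilizers of $\X$. If $\X$ is formally proper, the last condition holds by Tannaka duality, and we recover \cite[Thm.~5.1.1]{HLP} for flat morphisms over our bases.

The theorem rests on a description of when a formal map algebraizes.

\begin{thm*}[Theorem \ref{thm:ideal}]
Let $B$ be an excellent $\bQ$-algebra which is complete along an ideal, let $\X$ be flat and cohomologically proper over $B$, and let $f\colon\oh\X\to\Y$ be a map to a locally noetherian stack with quasi-affine diagonal. There is an ideal $\fa\subset B$ such that, for every continuous homomorphism to another such ring $C$, the map $f_C$ is algebraizable if and only if $\fa C$ is nilpotent.
\end{thm*}

Without cohomological properness the algebraizable locus need not be closed. Let $G$ be the group scheme over $k\ps{s,t}$ with group law $u+u'+suu'$. The formal character $(1+su)^{t/s}$ defines a map $\oh{BG}\to B\Gm$. It is algebraizable on each line $t=ns$ with $n\in\bZ$, but not on the line $s=0$.

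Here is the idea of the proof. After a proper cover, $\X$ maps to a projective scheme $P$ in such a way that the general fiber has a dense point. A formal sheaf then carries a connection along the fibers, with poles on a boundary divisor. We show that algebraizability on a dense set of fibers forces this connection to have regular singularities. This bounds the poles of its solutions uniformly on all infinitesimal neighborhoods of one fiber. Finiteness of cohomology turns the bound into a global solution.

\subsection{Applications}

Let $k$ be a field of characteristic $0$.

\begin{ex}
Let $G$ be any affine algebraic group over $k$, with unipotent radical $U$. Its cohomology is computed by the $G/U$-invariants in the Lie algebra cohomology of $U$, so $BG$ is cohomologically proper. The same follows for $X/G$ when $X$ is a proper $G$-scheme. Thus $\Map_k(X/G,\Y)$ is formal algebraic, whether or not $G$ is reductive.
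\end{ex}

Over a field, the hypothesis on the source cannot be weakened.

\begin{thm*}[Theorem \ref{thm:converse}]
Let $\X$ be of finite type over $k$ with quasi-affine diagonal. The derived stack $\Map_k(\X,\Y)$ is formal algebraic for all $\Y$ as above if and only if $\X$ is cohomologically proper.
\end{thm*}

The method also gives algebraicity in the usual sense for a larger class of sources than that of \cite{HLP}. Formal properness is only needed along the closures of the generic points.

\begin{thm*}[Theorem \ref{thm:generic} and Corollary \ref{cor:reductive}]
Let $\X$ be cohomologically proper over $k$. Suppose that each generic point of $\X$ is represented by a geometric point $\Spec L\to\X$ whose closure in $\X_L$ is formally proper over $L$. Then $\Map_k(\X,\Y)$ is algebraic for all $\Y$ as above. The hypothesis holds if $\X$ has affine diagonal and its closed points have reductive stabilizers.
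\end{thm*}

In Example \ref{ex:RP2} we use a triangulation of the real projective plane to build a smooth stack with torus stabilizers which satisfies this hypothesis and is not formally proper.

\subsubsection{Comparison with previous results}

Hall and Rydh \cite{HR} proved algebraicity for proper flat sources and targets with affine stabilizers. Alper, Hall and Rydh \cite{AHR1,AHR2} did the same for flat good moduli space morphisms. Cohomological properness and its relation to the existence theorem are studied further in \cite{KP,AHL}. These algebraicity theorems all use the existence theorem on the source, which we do not assume. Unlike in \cite{HR}, our theorem is false for targets which merely have affine stabilizers (Example \ref{ex:target}).

For special sources, formal and ind-algebraic structures were known. For $\X=B\Ga$ one obtains the unipotent loop space \cite{BZN,Ch}. Homomorphisms between linear algebraic groups form a finite dimensional ind-variety \cite{FK}, and their representability is studied in \cite{Br2}.

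The saturation of lattices in Section \ref{ssec:dense} is due to G\'erard and Levelt \cite{GL}. The passage from sheaves to maps by Tannaka duality goes back to Lurie and is used in \cite{HLP,HR}. Section \ref{ssec:criterion} adapts the methods of Schlessinger \cite{Sch}, Artin \cite{Ar} and Conrad--de Jong \cite{CdJ}; related constructions appear in \cite[\S18.2]{SAG} and \cite{EG}.

\subsection{Conventions and further questions}

All rings are $\bQ$-algebras, and algebraic stacks are quasi-separated. For derived stacks we follow \cite{HLP}. In Sections \ref{sec:formal} and \ref{sec:locus}, stacks and fiber products are classical.

A \emph{complete ring} $(B,I)$ is an excellent ring which is $I$-adically complete. Completions of excellent rings along ideals are excellent \cite[Main Thm.~2]{KS}. The letter $V$ denotes a complete discrete valuation ring, with uniformizer $\pi$ and fraction field $K$. A homomorphism $B\to V$ is \emph{adic} if $0\neq IV\neq V$. To \emph{enlarge} $V$ is to replace it by a complete discrete valuation ring dominating it. In this way $K$ can be made to contain any given finitely generated extension.

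Cohomologically proper morphisms are stable under composition and base change, and they include proper representable morphisms. They are universally closed \cite[Prop.~2.4.5]{HLP}.

Our results do not cover positive or mixed characteristic. The bound on poles in Section \ref{ssec:dense} identifies a pole order with an eigenvalue, and in characteristic $p$ this determines it only modulo $p$. We have no proof or counterexample in that case.

\begin{quest}
Does Theorem \ref{thm:main} hold over bases which are not defined over $\bQ$?
\end{quest}

\section{Formal sheaves on cohomologically proper stacks}\label{sec:formal}

In this section and the next, $(B,I)$ is a complete ring, $\X$ is cohomologically proper over $B$, and $\oh\X$ is its $I$-adic completion. Our first goal is an analogue of Chow's theorem, Theorem \ref{thm:chow}.

\subsection{Recollections on formal sheaves}

A \emph{formal sheaf} is an object of the abelian category $\Coh(\oh\X)=\varprojlim\Coh(\X_{B/I^n})$. This category is the heart of a $t$-structure on $\APerf(\oh\X)$ \cite[Prop.~2.1.8]{HLP}. Completion $\APerf(\X)\to\APerf(\oh\X)$ is $t$-exact and fully faithful \cite[Thm.~2.4.3]{HLP}. We identify a coherent sheaf with its completion, and call the formal sheaves so obtained \emph{algebraizable}. They are closed under kernels, cokernels, extensions, $\otimes$ and $\sHom$.

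A \emph{chart} is a smooth map $W\to\X$ with $W$ affine. Let $A_W$ be the $I$-adic completion of $\cO(W)$. A formal sheaf $F$ amounts to finite $A_W$-modules $F_W$, compatible with smooth maps of charts. The maps $\Spec A_W\to\X$ are regular by excellence. Finitely many of them cover $\X$, because every point of $\X$ specializes to a point over $V(I)$. We say that a property of formal sheaves holds \emph{over} an open substack of $\X$ if it holds on the preimage in each $\Spec A_W$.

Let $E$ be quasi-coherent on $\X$. Restricting the descent datum to the first order neighborhood of the diagonal $W\to W\times_\X W$ gives an action of the vector bundle $T_{W/\X}$ on $E_W$ by first order differential operators. It is natural in $E$ and $W$. On $\cO_W$ it is given by the map $T_{W/\X}\to T_{W/P}$, for any scheme $P$ to which $\X$ maps. In the limit, $T_{W/\X}$ acts on $F_W$ for every formal sheaf $F$.

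\subsection{Standard models}

An algebraic group $H$ over a field is \emph{anti-affine} if it has only constant functions. All its representations are then trivial. Every algebraic group $G$ has a largest anti-affine subgroup, namely the kernel of $G\to\Spec\cO(G)$, and it is connected and commutative \cite[III.3.8]{DG}.

\begin{defn}
We call $\X$ a \emph{standard model} if it is integral and normal and is equipped with the following.
\begin{enumerate}
\item A $B$-morphism $h\colon\X\to P$, where $P$ is a regular integral scheme, projective over $B$, and $I\cO_P$ is invertible or zero.
\item An effective Cartier divisor $D\subset\X$ and an isomorphism over $P$ of $\U:=\X\setminus D$ with $BH$. Here $H$ is a commutative group scheme over a dense open $P^0\subset P$. It is an extension of an abelian scheme by $\Gm^a\times\Ga^b$, and its generic fiber is anti-affine.
\end{enumerate}
\end{defn}

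If $\X$ has affine stabilizers, then $H$ is trivial. The map $h$ is cohomologically proper, since it factors through a closed immersion into $\X\times_BP$. For any field extension $K$ of the function field of $P$, the fiber $\X\times_P\Spec K$ is normal and contains $BH_K$ as a dense open substack. In particular it is integral. On each chart we have an exact sequence over $\U$
\begin{equation}\label{eq:anchor}
0\to\Lie(H)\otimes\cO_W\to T_{W/\X}\to T_{W/P}\to0 .
\end{equation}

\begin{lem}\label{lem:model}
If $\X$ is integral, there is a proper surjection $\X'\to\X$, representable by schemes, from a standard model.
\end{lem}

\begin{proof}
A dense open substack of $\X$ is a gerbe over an integral affine scheme. Let $x$ be a point of the generic gerbe defined over a finite extension of the function field, and let $G$ be its automorphism group. The representation $x^*x_*\cO$ contains $\cO(G)$. So some coherent subsheaf of $x_*\cO$ is a representation whose kernel is the largest anti-affine subgroup of $G$. Extend it to a coherent sheaf $E$ on $\X$, of generic rank $n$. Let $\X_1$ be the closure in $\bP(E^{\oplus n}\oplus\cO)$ of the frame bundle of $E$ over the generic point.

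The generic stabilizer of $\X_1$ is anti-affine. Let $\U_1\subset\X_1$ be a dense open substack which is a gerbe over an affine scheme $Q$. After shrinking $Q$, there is a connected finite \'etale cover $P^0\to Q$ such that $\U_1\times_QP^0=BH$ with $H$ as in (2). We may assume that $P^0$ is regular and that $I\cO_{P^0}$ is the zero or the unit ideal. Take a projective closure of $P^0$, blow up $I$ if it is nonzero, and resolve singularities \cite{Te}. This gives $P$. Take the closure of $BH$ in $\X_1\times_BP$, blow up the complement of $BH$, and normalize. This gives $\X'$.
\end{proof}

For a standard model and a map $\Spec V\to P$, we write $\X_V=\X\times_P\Spec V$. For a point $p\in P$, we write $\fp\subset\cO_P$ for the ideal of its closure. When $p$ is fixed, a subscript $n$ denotes base change to $\cO_{P,p}/\fp^n$. If $F/\fp^nF$ is algebraizable, then $F_n$ is the resulting coherent sheaf on $\X_n$.

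\begin{lem}\label{lem:push}
Let $F$ and $G$ be formal sheaves on a standard model. Then $\oh h_*\sHom(F,G)$ is the completion of a coherent sheaf $\cH(F,G)$ on $P$, and the following hold.
\begin{enumerate}
\item Let $\Spec V\to P$ be dominant with $B\to V$ adic. If $V$ is flat over $P$, or if $G$ is algebraizable, then $\cH(F,G)\otimes K\simeq\Hom(F_V,G_V)\otimes_VK$.
\item Let $G$ be algebraizable and flat over a neighborhood of $p\in P$, and let $F/\fp^nF$ be algebraizable for all $n$. If $\varprojlim\Hom(F_n,G_n)\neq0$, then $\cH(F,G)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Spf C\subset\oh P$ be an affine open, so that $C$ is regular and flat over $P$. The complex $M=\RHom_{\oh\X_C}(F,G)$ is derived $I$-complete and lies in cohomological degrees $\geq0$. Let $\mathrm{Kos}$ be the Koszul complex on generators of $I$. Then
\[
M\otimes\mathrm{Kos}\otimes\mathrm{Kos}=\RHom(F\otimes\mathrm{Kos}^\vee,G\otimes\mathrm{Kos}).
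\]
Both arguments on the right are bounded coherent complexes on $\X_C$ supported over $V(I)$. So this complex has finitely generated cohomology. Removing one Koszul factor at a time and using Nakayama's lemma for derived complete modules, we find that each $H^i(M)$ is finitely generated.

Let $C'$ be a noetherian $I$-adically complete $C$-algebra of finite Tor dimension. We claim that
\begin{equation}\label{eq:bc}
M\otimes^L_CC'\longrightarrow\RHom_{\oh\X_C}(F,G\otimes^L_CC')
\end{equation}
is an isomorphism. Both sides are derived complete, the left because its cohomology is finitely generated over $C'$. So we may tensor with $\mathrm{Kos}\otimes\mathrm{Kos}$ and compute on $\X_C$ \cite[Thm.~2.2.3]{HLP}. There the claim holds because $C'$ has a finite flat resolution, and $\RHom$ out of an almost perfect complex commutes with uniformly bounded filtered colimits.

Taking $C'$ flat shows that the modules $H^i(M)$ glue to coherent sheaves on $\oh P$. By Grothendieck's existence theorem these come from coherent sheaves $\cH^i$ on $P$. Put $\cH(F,G)=\cH^0$. The flat case of (1) also follows.

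Now let $G$ be algebraizable, and flat over $P$ where a local function $c$ on $P$ is invertible. The cohomology of the cone of $G\otimes^L_CC'\to G\otimes_CC'$ is bounded and killed by a power of $c$. Hence \eqref{eq:bc} gives
\begin{equation}\label{eq:bc0}
H^0(M\otimes^L_CC')[1/c]\simeq\Hom(F_{C'},G_{C'})[1/c].
\end{equation}
For (1), take $C'=V$ and $c\neq0$. We have $\Tor_j^C(H^i(M),K)=\Tor_j^{\cO_P}(\cH^i,K)=0$ for $j>0$. So $H^0(M\otimes_C^LK)=\cH^0\otimes K$, as required.

For (2), choose $C$ so that the fiber of $\Spec C$ over $p$ is nonempty, and let $\fq$ be a generic point of that fiber. Take $C'=C/\fp^nC$ and $c(p)\neq0$. By \eqref{eq:bc0} and flat base change,
\[
H^0(M_\fq\otimes^L_CC/\fp^nC)\simeq\Hom(F_n,G_n)\otimes_{\cO_{P,p}}C_\fq\ \supset\ \Hom(F_n,G_n).
\]
Since $C_\fq$ is regular, $M_\fq$ may be replaced here by a perfect truncation. The inverse limit of the left side is therefore $\cH^0\otimes\oh{C_\fq}$.
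\end{proof}

Note that if $\cH(F,G)\neq0$, then there is a nonzero map $F\to G\otimes h^*\cO(m)$ for $m\gg0$.

\subsection{Subsheaves of algebraizable sheaves}

\begin{thm}\label{thm:chow}
Every formal subsheaf and every formal quotient of an algebraizable sheaf on $\oh\X$ is algebraizable.
\end{thm}

We first treat a generic version on a standard model.

\begin{lem}\label{lem:chow}
Let $\X$ be a standard model and $G\subset\cO^r$ a formal subsheaf. Then $G$ contains an algebraizable subsheaf which equals $G$ over a dense open substack.
\end{lem}

\begin{proof}
There is nothing to prove if $I\cO_P=0$. Otherwise let $V$ be the completed local ring of $P$ at a generic point of the divisor $V(I\cO_P)$. It is flat over $P$, and so are its finite extensions. We work on $\X_V$. The rings $A_W[1/\pi]$ of its charts are normal affinoid $K$-algebras. In particular they are Jacobson, and their residue fields at maximal ideals are finite over $K$.

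\step{Step 1: Subsheaves are constant near a point.}
Let $y$ be a $K$-rational point of $\Spec A_W[1/\pi]$ outside $D$. Its completed local ring is that of the smooth scheme $W_K\setminus D$, so $\oh\cO_y=K\ps{x_1,\dots,x_d}$. By \eqref{eq:anchor}, a formal subsheaf of $\cO^r$ on $\oh\X_V$ generates a submodule of $\oh\cO_y^r$ which is stable under all $\partial/\partial x_i$. This submodule is then stable under the projector $\sum_\alpha(-x)^\alpha\partial^\alpha/\alpha!$ onto constant terms. By Taylor's formula it equals $\Lambda_y\otimes_K\oh\cO_y$ for a subspace $\Lambda_y\subset K^r$.

\step{Step 2: A formal ideal $J$ on $\oh\X_V$ with $J[1/\pi]\neq0$ contains $\pi^N\cO(-ND)$ for some $N$.}
Put $J'=\Ann J$ and $J''=\Ann J'$. Each $A_W[1/\pi]$ is a finite product of domains, so $\cO\to\cO/J'\times\cO/J''$ has kernel and cokernel killed by a power of $\pi$. But $\Gamma(\oh\X_V,\cO)[1/\pi]=\Gamma(\X_K,\cO)$ is a domain. So $J'$ or $J''$ contains a power of $\pi$, and it cannot be $J'$. Hence $J[1/\pi]$ has zero annihilator on every chart.

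Let $y$ be a maximal ideal of $A_W[1/\pi]$ outside $D$. After a finite extension of $V$ it is rational. The ideal $J\oh\cO_y$ is nonzero, so it is the unit ideal by Step 1. Thus $V(J)\subset V(\pi)\cup D$ on each chart, which proves the claim.

\step{Step 3: Completing the proof.}
Extend $V$ so that there is a rational point $y$ as in Step 1, and let $\Lambda_y$ be the subspace attached to $G_V$. For $v\in\Lambda_y\cap V^r$, the formal ideal $\{a: av\in G_V\}$ is nonzero at $y$. By Step 2, $\pi^Nv$ defines a map $\cO(-ND)\to G_V$. Choose one $N$ that works for a basis of $\Lambda_y$, and let $E$ be the image of
\[
h^*\cH(\cO(-ND),G)\otimes\cO(-ND)\longrightarrow G\subset\cO^r .
\]
It is algebraizable, being the image of a map between algebraizable sheaves. By Lemma \ref{lem:push}(1), $E_V=G_V$ at $y$.

It follows that $\Ann(G/E)$ becomes the unit ideal at $y$. Apply the same construction to this subsheaf of $\cO$. It produces a nonzero algebraizable ideal which kills $G/E$.
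\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chow}]
First let $\X$ be integral, $E$ a torsion-free coherent sheaf, and $0\neq G\subset E$ a formal subsheaf. We show that $G$ contains a nonzero algebraizable subsheaf.

Let $g\colon\X'\to\X$ be as in Lemma \ref{lem:model}. The sheaf $g^*E$ is trivial over the generic point. So it admits a map to $\mathcal L^{\oplus r}$ which is generically an isomorphism, where $\mathcal L=\cO(ND)\otimes h^*\cO(m)$. By Lemma \ref{lem:chow}, there is a torsion-free coherent quotient $E'$ of $g^*E$ whose kernel agrees with the image of $g^*G$ over a dense open $\X'^0\subset\X'$. Put $E_1=\ker(E\to g_*E')$.

For a chart $W$ of $\X$, the scheme $\X'\times_\X\Spec A_W$ is proper over $A_W$, so it is flatly covered by completed charts of $\X'$. We may therefore compute on it. A local section $e$ of $E_W$ lies in $E_1$ if and only if its image in $E'$ vanishes. Since $E'$ is torsion-free and $A_W$ is flat over $\X$, this can be tested over $\X'^0$, where it says that $g^*e$ lies in the image of $g^*G$. So $E_1=G$ over any dense open substack over which $\X'^0\to\X$ is faithfully flat. Thus $JG\subset E_1$ and $JE_1\subset G$ for a nonzero ideal $J\subset\cO_\X$, and $JE_1$ is the required subsheaf.

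Now let $\X$ and $E$ be arbitrary, and let $G\subset E$. Dividing by the largest algebraizable subsheaf of $G$, we may assume that $G$ has no nonzero algebraizable subsheaf. Filter $E$ so that each graded piece is a torsion-free sheaf on an integral closed substack. If $G\neq0$, its first nonzero intersection with this filtration embeds in a graded piece, contradicting the case just treated. So $G=0$. This proves the claim for subsheaves, and quotients follow.
\end{proof}

In particular, Fitting ideals and annihilators of formal sheaves are algebraizable. So the support of a formal sheaf, and the locus where it is not locally free, are preimages of closed subsets of $\X$.

Suppose that $\X$ is integral. The \emph{rank} of $F$ is the index $r$ of its first nonzero Fitting ideal. Then $F$ is locally free of rank $r$ over a dense open substack, and if $r>0$ all its stalks are nonzero. The sections vanishing over that open substack form the torsion subsheaf $F_{\rm tors}$.

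\begin{defn}
A formal sheaf on an integral $\X$ is \emph{generically algebraizable} if it admits a map to an algebraizable sheaf which is injective over a dense open substack.
\end{defn}

\begin{cor}\label{cor:generic}
Let $\X$ be integral and $F$ a formal sheaf.
\begin{enumerate}
\item $F$ is generically algebraizable if and only if $F/F_{\rm tors}$ is algebraizable.
\item If $F'\subset F$ is generically algebraizable and $F/F'$ is algebraizable, then $F$ is generically algebraizable.
\item Generic algebraizability is preserved by pullback along dominant maps of integral stacks. It descends along the map $g$ of Lemma \ref{lem:model}.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), we may take the target of the map to be torsion-free. Its kernel is then $F_{\rm tors}$, and Theorem \ref{thm:chow} applies. For (2), push out the extension along a generically injective map from $F'$ to an algebraizable sheaf. The first claim of (3) is clear. If $g^*F\to E'$ is generically injective, the theorem on formal functions gives an adjoint map $F\to g_*E'$. It is generically injective because $g$ is generically faithfully flat.
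\end{proof}

\section{The algebraizable locus}\label{sec:locus}

We give two tests for generic algebraizability of a sheaf, and then apply them to maps.

\subsection{Testing on the closure of a generic point}

\begin{prop}\label{prop:point}
Let $\X$ be integral and $B\to V$ adic. Let $x\colon\Spec K\to\X$ be a $B$-morphism whose image is the generic point, and let $\Z\subset\X\times_B\Spec V$ be the reduced closure of $x$. If $F$ is a formal sheaf and $F|_\Z$ is generically algebraizable, then $F$ is generically algebraizable.
\end{prop}

\begin{proof}
After enlarging $V$, the point $x$ lifts to the generic point of a standard model. By Corollary \ref{cor:generic}(3) we may assume that $\X$ is standard. Then $h\circ x$ extends to a dominant map $\Spec V\to P$, and $\Z$ is the closure of the generic fiber in $\X_V=\X\times_P\Spec V$.

We use induction on the rank $r$ of $F$. The case $r=0$ is trivial, so let $r>0$. Every coherent sheaf on $\Z$ is trivial on $BH_K$, whose complement is $D\cup V(\pi)$. So the hypothesis gives a nonzero map $F|_\Z\to\cO_\Z(ND)$ for some $N$. Multiplication by a power of $\pi$ embeds $\cO_\Z$ in $\cO_{\X_V}$. Hence $\Hom(F_V,\cO(ND)_V)\otimes K\neq0$, and $\cH(F,\cO(ND))\neq0$ by Lemma \ref{lem:push}(1).

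We obtain a nonzero map from $F$ to an algebraizable line bundle. Its image is algebraizable by Theorem \ref{thm:chow}, and its kernel $F'$ has rank $r-1$. The map $F'|_\Z\to F|_\Z$ is generically injective, because $F/F'$ is locally free over a dense open substack. So $F'$ is generically algebraizable by induction, and we apply Corollary \ref{cor:generic}(2).
\end{proof}

\subsection{Testing on a dense set of fibers}\label{ssec:dense}

\begin{prop}\label{prop:dense}
Let $B$ be a domain, and let $\X$ be integral and dominate $\Spec B$. Let $F$ be a formal sheaf such that $F/\fp F$ is algebraizable for a Zariski dense set of primes $\fp\subset B$. Then $F$ is generically algebraizable.
\end{prop}

\begin{proof}
We may assume that $\X$ is a standard model. The set
\[
\Sigma=\{p\in P: F/\fp F\text{ is algebraizable}\}
\]
contains the preimage of the given set of primes, so it is dense. This is the only form of the hypothesis that we use. We argue by induction on the rank $r$, and may assume that $F$ is torsion-free and $r>0$.

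It suffices to show that $\cH(F,\cO(ND))\neq0$ for some $N$. Indeed, this gives a nonzero map from $F$ to an algebraizable line bundle, with algebraizable image $F''$ and kernel $F'$ of rank $r-1$. For $p\in\Sigma$, the exact sequence
\[
\Tor_1(F'',\cO_\X/\fp\cO_\X)\to F'/\fp F'\to F/\fp F
\]
and Theorem \ref{thm:chow} show that $F'/\fp F'$ is algebraizable. So induction and Corollary \ref{cor:generic}(2) apply.

For $p\in\Sigma$, each $\fp^iF/\fp^{i+1}F$ is a quotient of $\fp^i/\fp^{i+1}\otimes F/\fp F$. So all $F/\fp^nF$ are algebraizable, and the coherent sheaves $F_n$ on $\X_n$ are defined. Below, ``general'' means lying in a suitable dense open subset of $P^0$.

\step{Step 1: For general $p\in\Sigma$ the sheaves $F_n|_{\U_n}$ are trivial, and $\Lie(H)$ acts trivially on $F$.}
This step is vacuous when $\X$ has affine stabilizers. By \eqref{eq:anchor}, a section of $\Lie(H)$ acts $\cO$-linearly on $F$ over $\U$. Any polynomial in such operators is a map of formal sheaves $F\to F(mD)$ for some $m$. Its image is torsion-free, so the map is zero if it vanishes on one stalk. It is also zero if it vanishes on the fibers over a dense set of points of $P^0$, because its image and cokernel are generically locally free.

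Let $T=\Gm^a$ and let $\tau_1,\dots,\tau_a$ be the standard basis of $\Lie(T)$. Fix $p_0\in\Sigma\cap P^0$. At this point, $T$ has the same weights on $F_n|_{\U_n}$ as on $F_1|_{\U_1}$. So there is a finite set $\Phi\subset\bZ$ such that $\prod_{\lambda\in\Phi}(\tau_i-\lambda)$ vanishes on every $F_n|_{\U_n}$. By Krull's theorem it vanishes on a stalk of $F$, hence identically. Therefore the weights of $T$ on $F_1|_{\U_1}$ lie in a finite set independent of $p\in\Sigma\cap P^0$.

Let $A$ be the abelian quotient of $H$. We recall how $H$ is classified (see \cite[\S2]{Br1}). The extension $H/\Ga^b$ is given by a homomorphism $c$ from the characters of $T$ to $A^\vee(P^0)$. A character $\chi$ extends to the fiber $H_p$ if and only if $c(\chi)$ vanishes at $p$. The extension $H/T$ is given by a map $\cO^b\to\Lie(A^\vee)$, whose kernel at $p$ is $\Hom(H_p,\Ga)$. Since the generic fiber of $H$ is anti-affine, both maps are injective at the generic point. In particular $\Hom(H_p,\Ga)=0$ for general $p$.

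Let $p\in\Sigma$ be general, and let $\chi$ be a weight of $T$ on $F_1|_{\U_1}$. The determinant of its weight space is a character of $H_p$ extending $m\chi$, for some $1\leq m\leq r$. Only finitely many $m\chi$ can occur, and the nonzero ones do not extend to a general fiber. So $T$ acts trivially. The image of $H_p$ in $\mathrm{GL}_r$ is then unipotent, hence trivial. Thus $F_1|_{\U_1}$ is trivial. Since $H^1(\U_1,\cO)=\Hom(H_p,\Ga)=0$, a trivialization lifts to each vector bundle $F_n|_{\U_n}$. Finally, $\Lie(H)$ acts trivially on a dense set of fibers, hence on $F$.

It follows from \eqref{eq:anchor} that $T_{W/P}$ acts on $F_W(*D):=\bigcup_mF_W(mD)$, naturally in $W$. For general $p\in\Sigma$, the induced action on $F_n(*D)$ is the trivial connection.

\step{Step 2: Constructing a logarithmic lattice.}
Let $\cT_W\subset T_{W/P}$ be the sheaf of vector fields preserving the ideal of $D_{\rm red}$. For a formal subsheaf $G\subset F(mD)$, put
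\[
G_W^+=G_W+\cT_W\cdot G_W\subset F_W(*D).
\]
By the Leibniz rule this is a finite $A_W$-module. For a smooth map of charts $W'\to W$, the sheaf $\cT_{W'}$ surjects onto the pullback of $\cT_W$. So these modules define a formal sheaf $G^+$. Put $F^{(0)}=F$ and $F^{(j+1)}=(F^{(j)})^+$, and choose $m$ with $F^{(r)}\subset F(mD)$.

There is an open substack $\X^\flat\subset\X$, containing the generic points of $\X$ and of the components of $D$ that dominate $P$, over which:
\begin{enumerate}
\item[(a)] $\X$ and $D_{\rm red}$ are smooth over $P$;
\item[(b)] $F^{(j)}$ is locally free and $F(mD)/F^{(j)}$ is flat over $P$, for $j\leq r$;
\item[(c)] the support of $F^{(r)}/F^{(r-1)}$ is a union of components of $D$.
\end{enumerate}
Here (a) is generic smoothness, and (c) holds because supports are algebraic. For (b), a torsion-free module on a normal chart is free in codimension one, and the non-free locus is algebraic. Also, $F(mD)/F^{(j)}$ is an iterated extension of formal sheaves on $D_{\rm red}$, each of which is locally free over a dense open substack of $D_{\rm red}$.

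Fix a general $p\in\Sigma$. We may assume that Step 1 applies to it, that $\X$ is flat over a neighborhood of $p$, and that the fiber $\X_1$ is normal. We may also assume that $\X^\flat$ contains $\U_1$ and all generic points of the divisor $D_1$, and that each component of $D\cap\X^\flat$ meets $\X_1$. By (a) and (b), the construction of $F^{(j)}$ for $j\le r$ commutes over $\X^\flat$ with base change to $\cO_{P,p}/\fp^n$. That is, $F^{(j)}$ reduces to the subsheaf $F_n^{(j)}\subset F_n(*D)$ obtained from $F_n$ by the same rule.

We claim that $F_1^{(r)}=F_1^{(r-1)}$ at each generic point $w$ of $D_1$ in a chart. This is the argument of \cite{GL}. The local ring $\cO_w$ of the fiber is a discrete valuation ring, with uniformizer $t$. The stalk $F_{1,w}$ lies in the $\cT$-stable lattice $t^{-e}\cO_w\otimes\Gamma(\U_1,F_1)$ for $e\gg0$. So the smallest $\cT$-stable submodule $Q$ containing a given $v\in F_{1,w}$ is free of rank at most $r$. Put $Q_{-1}=0$, $Q_0=\cO_wv$ and $Q_{j+1}=Q_j^+$ for $j\geq0$. If $Q_{j+1}\subset Q_j+tQ$, then $Q_j+tQ$ is $\cT$-stable and contains $v$, so it equals $Q$. Thus the images of the $Q_j$ in $Q/tQ$ grow strictly until they fill it, and $Q_{r-1}=Q$ by Nakayama's lemma. This proves the claim.

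By Nakayama's lemma again, $F^{(r)}/F^{(r-1)}$ vanishes at a point of each component of $D\cap\X^\flat$. By (c) it vanishes over $\X^\flat$. So $L:=F^{(r-1)}$ is locally free and $\cT$-stable over $\X^\flat$.

\step{Step 3: Bounding the poles of solutions.}
Let $w$ be as above, and now let $t$ be a local equation of $D_{\rm red}$. Choose a vector field $\partial\in T_{W/P}$ near $w$ with $\partial t=1$, and put $\theta=t\partial$. It acts on the stalk $L_{n,w}^\vee$ through the dual connection.

On $L^\vee_{1,w}/t$, the operator $\theta$ is linear over the residue field of $w$, so it has finitely many eigenvalues. Choose $N\geq0$ larger than all its integer eigenvalues, for all the finitely many $w$ in a finite covering by charts. The $\fp$-adic filtration of $L^\vee_{n,w}/t$ is $\theta$-stable, and its graded pieces are direct sums of copies of $L^\vee_{1,w}/t$. So $\theta-e$ is injective on $L^\vee_{n,w}/t$ for all $n$ and all integers $e>N$.

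Let $v\colon F_n|_{\U_n}\to\cO_{\U_n}$ be nonzero. It is horizontal, so $\theta v=0$. Write $v=t^{-e}u$ with $u\in L^\vee_{n,w}$ not divisible by $t$. Then $\theta u=eu$, so $e\leq N$. Since $F_n\subset L_n$, the map $v$ extends to a map $F_n\to\cO(ND)_n$ at every generic point of $D_n$. The sheaf $\cO_{\X_n}$ is an iterated extension of copies of $\cO_{\X_1}$, and $\X_1$ is normal. So $v$ extends over all of $\X_n$. We have shown that
\[
\Hom(F_n,\cO(ND)_n)=\Hom(F_n|_{\U_n},\cO_{\U_n})\simeq(\cO_{P,p}/\fp^n)^r
\]
compatibly in $n$, with $N$ independent of $n$. Lemma \ref{lem:push}(2) now gives $\cH(F,\cO(ND))\neq0$.
\end{proof}

\subsection{From sheaves to maps}

Let $\Y$ be a locally noetherian algebraic stack with quasi-affine diagonal. A map $f\colon\oh\X\to\Y$ is \emph{algebraizable} if it extends to $\X$. For a continuous homomorphism of complete rings $(B,I)\to(C,J)$, we write $f_C$ for the induced map on the $J$-adic completion of $\X\times_B\Spec C$.

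\begin{thm}\label{thm:ideal}
Let $\X$ be flat and cohomologically proper over $B$, and let $f\colon\oh\X\to\Y$. There is a radical ideal $\fa\subset B$ such that, for every continuous homomorphism of complete rings $B\to C$, the map $f_C$ is algebraizable if and only if $\fa C$ is nilpotent.
\end{thm}

Since $f$ factors through a quasi-compact open substack, we may assume that $\Y$ is noetherian. We use Tannaka duality in the form of \cite[Thm.~1.1]{HR}: for a locally excellent stack $\Z$, maps $\Z\to\Y$ are equivalent to right exact tensor functors $\Coh(\Y)\to\Coh(\Z)$. It follows that $f$ is algebraizable if and only if $f^*G$ is algebraizable for every $G\in\Coh(\Y)$. It also follows that $f$ induces compatible maps $\Spec A_W\to\Y$ on all charts.

\begin{lem}\label{lem:maps}
Let $\X$ be cohomologically proper over $B$. Then $f\colon\oh\X\to\Y$ is algebraizable if and only if, for every $G\in\Coh(\Y)$, the restriction of $f^*G$ to each reduced irreducible component of $\X$ is generically algebraizable.
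\end{lem}

\begin{proof}
Only sufficiency needs proof. Some product of the ideals of the components is zero. So a formal sheaf $F$ has a finite filtration whose graded pieces are quotients of sheaves $E\otimes F|_{\X_i}$, with $E$ algebraizable and $\X_i$ a component. By Theorem \ref{thm:chow} we may thus assume that $\X$ is integral. Then every torsion-free quotient of every $f^*G$ is algebraizable.

Let $\rho\colon Y\to\Y$ be a smooth surjection from an affine scheme, and put $\cA=\rho_*\cO_Y$. Since $\rho$ is quasi-affine, $Y$ is open in $\Spec_\Y\cA$. Given $G\in\Coh(\Y)$, choose a surjection $\cO_Y^n\to\rho^*G$. The cokernel of $\cA^n\to\rho_*\rho^*G$ is an $\cA$-module which vanishes on $Y$. The image of $G$ in this cokernel generates a submodule of finite type, whose annihilator is the unit ideal on $Y$. So there are coherent subsheaves $J\subset\cA$ and $G_1\subset\cA^n$ such that $\rho^*J\to\cO_Y$ is surjective and $J\cdot G$ lies in the image of $G_1\to\rho_*\rho^*G$.

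Put $F=f^*G$. On each chart, let $q$ be the base change of $\rho$ to $\Spec A_W$. Define
\[
J'=\operatorname{im}(f^*J\to q_*\cO),\qquad G_1'=\operatorname{im}(f^*G_1\to q_*\cO^n),\qquad N=\operatorname{im}(f^*G_1\to q_*q^*F).
\]
By flat base change these are formal sheaves. The first two are torsion-free because $q$ is flat, so they are algebraizable. So is $N$, which is a quotient of $G_1'$. Multiplication gives a map $F\to\sHom(J',N)$. It is injective, because $q$ is faithfully flat and $J'$ generates the unit ideal on the source of $q$. By Theorem \ref{thm:chow}, $F$ is algebraizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Let $\Sigma$ be the set of primes $\fp\subset B$ for which $f_{B/\fp}$ is algebraizable. It contains $V(I)$ and is stable under specialization. Let $\fq$ be a generic point of its closure. Then $\Sigma\cap V(\fq)$ is dense in $V(\fq)$. By flatness, every component of $\X_{B/\fq}$ dominates $\Spec B/\fq$. So $\fq\in\Sigma$, by Proposition \ref{prop:dense} and Lemma \ref{lem:maps}. Thus $\Sigma=V(\fa)$ for a radical ideal $\fa$.

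By Lemma \ref{lem:maps}, $f_{B/\fa^n}$ is algebraizable for all $n$. Hence $f_C$ is algebraizable whenever $\fa C$ is nilpotent.

Conversely, suppose that $f_C$ is algebraizable. Let $\fq\subset C$ be a prime, with preimage $\fp\subset B$. We must show that $\fp\in\Sigma$, so we may assume $I\not\subset\fp$. Embed $C/\fq$ in a complete discrete valuation ring $V$ centered at a maximal ideal. Then $B/\fp\to V$ is injective and adic, and $f_V$ is algebraizable. After enlarging $V$, each component of $\X_{B/\fp}$ has a $K$-point over its generic point. So $\fp\in\Sigma$, by Proposition \ref{prop:point} and Lemma \ref{lem:maps}.
\end{proof}

\section{Formal algebraicity}

We show that the conclusion of Theorem \ref{thm:ideal} can replace the effectivity axiom in Artin's criterion, at the price of a formal atlas. In this section complexes are indexed homologically.

\subsection{A representability criterion}\label{ssec:criterion}

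Let $\Lambda$ be an excellent ring. Let $\M$ be an infinitesimally cohesive derived stack over $\Lambda$ with a $(-1)$-connective almost perfect cotangent complex. Assume that its restriction $\M^{\rm cl}$ to classical rings is a limit-preserving fppf stack in groupoids with quasi-affine diagonal.

\begin{thm}\label{thm:criterion}
Suppose that for every complete $\Lambda$-algebra $B$ and every $\xi\colon\Spf B\to\M$ there is a radical ideal $\fa(\xi)\subset B$ with the following property: for each continuous homomorphism of complete rings $B\to C$, the map $\xi_C$ extends to $\Spec C$ if and only if $\fa(\xi)C$ is nilpotent. Then $\M^{\rm cl}$ is formal algebraic. It is algebraic if $\fa(\xi)$ is nilpotent whenever $B$ is a complete local ring with residue field of finite type over $\Lambda$.
\end{thm}

Testing on quotient domains shows that
\begin{equation}\label{eq:ideal}
\fa(\xi_C)=\sqrt{\fa(\xi)C}.
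\end{equation}

Let $T$ be a scheme or formal scheme over $\M$, and $t$ a closed point with residue field $k$. We call $T$ \emph{minimal at $t$} if the tangent map $\operatorname{Der}_\Lambda(\cO_T,k)\to\Ext^0(t^*L_\M,k)$ is injective. The kernel of this map has dimension
\begin{equation}\label{eq:minimal}
\dim\Ext^0(t^*L_{T/\M},k)-\dim\Ext^{-1}(t^*L_\M,k).
\end{equation}
Formal smoothness will refer to nilpotent thickenings of noetherian affine schemes.

\begin{lem}\label{lem:hull}
Let $A$ be of finite type over $\Lambda$, and let $\Spec A\to\M$ be minimal at a closed point $t$. After shrinking around $t$, there is a complete ring $(B,I)$ with $B/I=A$ and an extension $\Spf B\to\M$ which is formally smooth and minimal at $t$.
\end{lem}

\begin{proof}
We construct thickenings $T_q=\Spec A_q$ of $T_0=\Spec A$ over $\M$. Write $I_q=\ker(A_q\to A)$ and $K_q=L_{T_q/\M}\otimes^L_{A_q}A$. These complexes are connective and almost perfect. After shrinking, choose a map $E=A^e\to K_0$ which is surjective on $H_0$, where $e=\dim\Ext^0(K_0,k)$.

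\step{Step 1: The tower.}
Suppose that $T_q$ is given, together with a lift $E\to K_q$ whose cone $K_q'$ is $1$-connective. Put $N_q=H_1(K_q')$. The composite $K_q\to K_q'\to N_q[1]$ classifies a square-zero extension $T_q\subset T_{q+1}$ over $\M$ with ideal $N_q$. Consider the fiber sequence
\[
K_{q+1}\to K_q\to Q_q:=L_{T_q/T_{q+1}}\otimes^L_{A_q}A.
\]
The complex $Q_q$ is $1$-connective with $H_1(Q_q)=N_q$, and $K_q\to Q_q\to N_q[1]$ is the classifying map. Since $E$ is free and the fiber of $Q_q\to N_q[1]$ is $2$-connective, the given nullhomotopy of $E\to N_q[1]$ lifts to one of $E\to Q_q$. This produces a lift $E\to K_{q+1}$ and a fiber sequence $K'_{q+1}\to K'_q\to Q_q$ whose second map is an isomorphism on $H_1$. Therefore $K'_{q+1}$ is $1$-connective, and the map $N_{q+1}\to N_q$ is zero.

\step{Step 2: The lifting property.}
Let $\Spec C\subset\Spec C'$ be a square-zero extension over $\M$ with ideal $N$. Let $\Spec C\to T_q$ be a map over $\M$ such that $I_qN=0$. The obstruction to extending it to $\Spec C'$ lies in $\Ext^1_A(K_q,N)$, which is a quotient of $\Ext^1_A(K'_q,N)=\Hom(N_q,N)$. By Step 1 the obstruction maps to zero in $\Ext^1_A(K_{q+1},N)$. So the map extends to $\Spec C'\to T_{q+1}$ over $\M$. Any nilpotent thickening is a composite of such extensions, so $\varinjlim T_q\to\M$ is formally smooth.

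\step{Step 3: The tower is adic.}
Let $q\geq1$. The fiber sequence $K_q'\to K_0'\to L_{T_0/T_q}$ gives a surjection $N_0\to I_q/I_q^2$. The latter module surjects onto $I_1=N_0$. A surjective endomorphism of a finite module is bijective, so $A_q/I_q^2=A_1$.

Let $1\leq n\leq q$. Starting from the identity of $T_1$, repeated use of Step 2 gives a homomorphism $A_n\to A_q/I_q^{n+1}$. It is surjective because it is surjective modulo $I_q^2$. There is also the natural surjection $A_q/I_q^{n+1}\to A_n$. A surjective endomorphism of a noetherian ring is bijective, so $A_q/I_q^{n+1}=A_n$.

Thus $B=\varprojlim A_q$ is noetherian and complete along $I=\ker(B\to A)$, with $B/I^{q+1}=A_q$. It is a quotient of a completed polynomial ring over $\Lambda$, hence excellent. Finally $\dim\Ext^0(K_1,k)\leq e$, so $\Spf B$ is minimal at $t$ by \eqref{eq:minimal}.
\end{proof}

We also use the following form of Artin approximation \cite{CdJ}, \cite[Tag 07XB]{St}. Let $R'$ be a complete noetherian local $\Lambda$-algebra with residue field of finite type over $\Lambda$, and let $A'\to R'$ be a homomorphism from a $\Lambda$-algebra of finite type. Then there is an $A'$-algebra $A$ of finite type with a maximal ideal $\fm_t$ such that $A/\fm_t^2\simeq R'/\fm_{R'}^2$ as $A'$-algebras and $\operatorname{gr}_{\fm_t}A\simeq\operatorname{gr}_{\fm_{R'}}R'$.

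\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $m\in\M(k)$, with $k$ a field of finite type over $\Lambda$. It suffices to construct a smooth representable formal chart whose image contains $m$. Indeed, on any finite type scheme over $\M$, the images of these charts are open and contain all closed points.

\step{Step 1: A versal ring.}
In characteristic $0$ we have $\operatorname{Der}_\Lambda(k,k)=0$. So Lemma \ref{lem:hull} applies to $\Spec k$, and gives a complete local ring $R$ with a formally smooth and minimal map $\xi\colon\Spf R\to\M$. Put $\fa=\fa(\xi)$.

Let $C$ be a complete local ring with residue field $k$, and let $\Spf C\to\M$ extend $m$. By formal smoothness this map is induced by a homomorphism $R\to C$. If $\Spf C$ is minimal, then $\Spf C\to\Spf R$ is injective on tangent spaces, so $R\to C$ is surjective.

\step{Step 2: Algebraizing $R/\fa$.}
The map $\xi_{R/\fa}$ extends to $\Spec R/\fa$. It therefore factors through $\Spec A'$ for a finitely generated subalgebra $A'\subset R/\fa$, which we may take to surject onto $k$. Apply approximation to $A'\to R/\fa$. We obtain $\Spec A\to\Spec A'\to\M$ and a point $t$. This map is minimal at $t$, since it agrees with $\xi_{R/\fa}$ to first order.

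The completion $\oh{A'}$ at the image of $t$ is reduced, and its formal point of $\M$ extends to $\Spec\oh{A'}$. So a homomorphism $R\to\oh{A'}$ as in Step 1 kills $\fa$. The composite $R/\fa\to\oh{A'}\to\oh A_t$ is surjective by minimality. Its source and target have the same Hilbert function, so $R/\fa\simeq\oh A_t$.

\step{Step 3: The formal chart.}
Apply Lemma \ref{lem:hull} to $\Spec A$, obtaining $\eta\colon\Spf B\to\M$. Step 1 gives a surjection $R\to\oh B_t$ over $\M$. The ring $\oh B_t/I\oh B_t=\oh A_t$ is reduced and its formal point extends, so $\fa\oh B_t\subset I\oh B_t$. We obtain surjections
\[
R/\fa\twoheadrightarrow\oh B_t/\fa\oh B_t\twoheadrightarrow\oh A_t\simeq R/\fa .
\]
Their composite is bijective, so $I\oh B_t=\fa\oh B_t$. By \eqref{eq:ideal}, this ideal has the same radical as $\fa(\eta)\oh B_t$. Hence $gI^n\subset\fa(\eta)$ for some $n$ and some $g\in B$ with $g(t)\neq0$. Let $\mathfrak U\subset\Spf B$ be the affine open where $g$ is invertible.

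\step{Step 4: The map $\mathfrak U\to\M^{\rm cl}$ is representable and smooth.}
Since $\M^{\rm cl}$ is limit-preserving, we may test this on an affine scheme $Z\to\M^{\rm cl}$ of finite type over $\Lambda$. Let $U_q\subset\mathfrak U$ be the subscheme defined by $I^{q+1}$. The diagonal of $\M^{\rm cl}$ is quasi-affine and locally of finite presentation. So the classical fiber products $Z\times_{\M^{\rm cl}}U_q$ are schemes of finite type. Their colimit $\mathfrak Z=Z\times_{\M^{\rm cl}}\mathfrak U$ is a noetherian formal scheme with ideal of definition $I\cO_{\mathfrak Z}$.

Let $\Spf C\subset\mathfrak Z$ be an affine open. Since $Z$ is affine, the map $\Spf C\to Z$ extends to $\Spec C$. So $\eta_C$ extends to $\Spec C$, and $\fa(\eta)C$ is nilpotent. As $g$ is a unit in $C$, the ideal $IC$ is nilpotent. Thus $\mathfrak Z$ is a scheme of finite type. It is formally smooth over $Z$, hence smooth.

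Finally, if $\fa$ is nilpotent then so is $I\oh B_t$, and $\mathfrak U$ is a scheme near $t$. This proves the last claim.
\end{proof}

\subsection{Mapping stacks}

\begin{thm}\label{thm:main}
Let $\sS$ be an algebraic derived stack over $\bQ$ which is smooth locally the spectrum of a noetherian ring whose $\pi_0$ is excellent and has a dualizing complex. Let $\X\to\sS$ be flat and cohomologically proper, and let $\Y\to\sS$ be a locally almost finitely presented algebraic derived stack with quasi-affine diagonal.
\begin{enumerate}
\item $\Map_\sS(\X,\Y)$ is a formal algebraic stack. Its diagonal over $\sS$ is quasi-affine, and is affine if that of $\Y$ is.
\item It is algebraic if and only if every $\sS$-morphism $\oh\X_V\to\Y$ extends to $\X_V$, for every complete discrete valuation ring $V$ over $\sS$ whose residue field is of finite type over $\sS$.
\end{enumerate}
\end{thm}

\begin{proof}
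We may assume that $\sS$ is affine. Put $\M=\Map_\sS(\X,\Y)$. The proof of \cite[Thm.~5.1.1]{HLP} uses more than cohomological properness only to establish integrability. The rest of it shows that $\M$ is a locally almost finitely presented, nilcomplete and infinitesimally cohesive $1$-stack. It has a $(-1)$-connective almost perfect cotangent complex by \cite[Props.~5.1.6, 5.1.10]{HLP}. Its diagonal is given by Weil restrictions of base changes of the diagonal of $\Y$, so it is quasi-affine, respectively affine, by \cite[Prop.~5.1.14]{HLP}. The stack $\M^{\rm cl}$ satisfies fppf descent because $\Y^{\rm cl}$ does.

It remains to study $\M^{\rm cl}$, so we may take $\sS=\Spec\Lambda$ with $\Lambda$ classical. By flatness, a map $\Spf B\to\M$ is a map of classical formal stacks $\oh\X_B\to\Y^{\rm cl}$ over $\Lambda$. An extension to $\X_B$ is automatically over $\Lambda$, because $\X_B$ and $\oh\X_B$ have the same global functions. Theorem \ref{thm:ideal} thus verifies the hypothesis of Theorem \ref{thm:criterion}, which proves (1).

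The condition in (2) is necessary, because formal points of an algebraic stack over a complete local ring are effective. Suppose that it holds. Let $R$ be a complete local ring with residue field of finite type over $\Lambda$, and let $\xi\colon\Spf R\to\M$. Then $\fa(\xi)$ maps to zero in the normalization of every one-dimensional quotient domain of $R$, and it lies in the maximal ideal. So it is nilpotent, and Theorem \ref{thm:criterion} shows that $\M^{\rm cl}$ is algebraic. By \cite[Thm.~C.0.9]{TV}, so is $\M$.
\end{proof}

\section{Applications and examples}

In this section $k$ is a field of characteristic $0$. Unless stated otherwise, $\X$ is a classical stack of finite type over $k$, and $\Y$ is a locally almost finitely presented algebraic derived $k$-stack with quasi-affine diagonal.

\subsection{Algebraicity without formal properness}

\begin{thm}\label{thm:generic}
Let $\X$ be cohomologically proper over $k$. Suppose that each generic point of $\X$ is represented by a map $x\colon\Spec L\to\X$, with $L$ algebraically closed, whose reduced closure $\Z_x\subset\X_L$ is formally proper over $L$. Then $\Map_k(\X,\Y)$ is algebraic.
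\end{thm}

\begin{proof}
By Theorem \ref{thm:main}(2), we must algebraize a map $f\colon\oh\X_B\to\Y$, where $B=k'\ps z$ and $k'/k$ is finite. The reduced components of $\X_B$ are the stacks $(\X_i)_B$, where $\X_i$ runs over the reduced components of $\X_{k'}$. For a suitable embedding $k'\to L$, one of the given points $x$ represents the generic point of $\X_i$.

Put $V=L\ps z$. The induced map $\Spec L(\!(z)\!)\to(\X_i)_B$ is flat, so its image is the generic point. Its closure in $(\X_i)_V$ is $(\Z_x)_V$, on which every formal sheaf is algebraizable by hypothesis. By Proposition \ref{prop:point}, every formal sheaf on $(\X_i)_B$ is generically algebraizable. Lemma \ref{lem:maps} shows that $f$ is algebraizable.
\end{proof}

A formally proper $\X$ satisfies the hypothesis, since formal properness passes to base changes and closed substacks. So does a cohomologically proper $\X$ for which each $x$ is closed in $\X_L$ with reductive stabilizer, whatever the other points of $\X$ may be. Here is a further class.

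\begin{cor}\label{cor:reductive}
Let $\X$ be cohomologically proper over $k$, with affine diagonal and with reductive stabilizers at closed points. Then $\X$ satisfies the hypothesis of Theorem \ref{thm:generic}, so $\Map_k(\X,\Y)$ is algebraic.
\end{cor}

\begin{proof}
By \cite[Thm.~1.1]{AHR1}, $\X_{\bar k}$ has an affine \'etale cover by finitely many stacks $\Spec(A)/G$ with $G$ reductive. Pull it back to $\Z_x$. Each level of the \v{C}ech nerve is a finite disjoint union of stacks of the same form, \'etale over $\Z_x$. The point $x$ is open and dense in $\Z_x$, so each of these stacks has a finite dense set of points. Hence $A^G$ is finite over $L$. Such a stack is formally proper over $L$ by \cite[Thm.~4.2.1, Prop.~4.2.3]{HLP}. By \'etale descent for $\APerf$, on the stacks and on their completions, $\Z_x$ is formally proper.
\end{proof}

\begin{ex}\label{ex:RP2}
Let $k$ be algebraically closed. Let $\Delta$ be a triangulation of the real projective plane with vertices $1,\dots,n$, and let $T\subset\Gm^n$ be the kernel of the product map. For each face $\sigma$, including the empty one, put
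\[
\X_\sigma=\{x\in\bA^n: x_i\neq0\text{ for }i\notin\sigma\}/T .
\]
Let $\X^\circ=\bigcup_\sigma\X_\sigma\subset\bA^n/T$. The function $t=x_1\cdots x_n$ gives a map $\X^\circ\to\bA^1$, which is an isomorphism over $\Gm=\X_\emptyset$. Gluing with $\bP^1\setminus\{0\}$ gives a smooth stack $\X\to\bP^1$ with affine diagonal and torus stabilizers.

\emph{The map $\X\to\bP^1$ is cohomologically proper.} Let $R$ be a noetherian $k[t]$-algebra and $F$ a coherent sheaf on $\X^\circ_R$. Put $F(\sigma)=R\Gamma(\X_{\sigma,R},F)$. For $\sigma\neq\emptyset$ the invariant ring of $\X_\sigma$ is $k[t]$, so $F(\sigma)$ is a finite $R$-module. Zariski descent gives
\[
R\Gamma(\X^\circ_R,F)\simeq\operatorname*{holim}_\sigma F(\sigma)\simeq\Big(\operatorname*{holim}_{\sigma\neq\emptyset}F(\sigma)\Big)\times_{C^*(\Delta,F(\emptyset))}F(\emptyset).
\]
Since $\Delta$ is $\bQ$-acyclic, the map $F(\emptyset)\to C^*(\Delta,F(\emptyset))$ is an isomorphism. So $R\Gamma(\X^\circ_R,F)$ is a finite limit of finite modules. It follows that Corollary \ref{cor:reductive} applies to $\X$.

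\emph{The stack $\X$ is not formally proper over $k$.} The fiber over $t=0$ is covered by the nonempty connected opens $\X_\sigma\cap\{t=0\}$ with $\sigma\neq\emptyset$. So the double cover of $\Delta$ by the sphere defines a connected \'etale double cover of this fiber. It extends uniquely to the completion of $\X'=\X\times_{\bP^1}\Spec k\ps t$. If $\X$ were formally proper, it would extend to $\X'$, which is a closed substack of $\X\times_k\Spec k\ps t$. But $\X'$ is normal, and each vertex of $\Delta$ gives a dense open substack isomorphic to $\Spec k\ps t$. So every \'etale double cover of $\X'$ splits, a contradiction.
\end{ex}

\subsection{Necessity of the hypotheses}

\begin{thm}\label{thm:converse}
Let $\X$ be of finite type over $k$ with quasi-affine diagonal. Then $\X$ is cohomologically proper if and only if the derived stack $\Map_k(\X,\Y)$ is formal algebraic for every $\Y$.
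\end{thm}

\begin{proof}
One direction is Theorem \ref{thm:main}. For the other, let $E\in\Coh(\X)$, and let $\Y$ be the relative spectrum of the derived symmetric algebra of $E$. The zero section $f$ satisfies $f^*L_\Y\simeq L_\X\oplus E$. The tangent complex of the mapping stack at $f$ is $\RHom(f^*L_\Y,\cO_\X)$ \cite[Lem.~5.1.11]{HLP}, and it is dual to an almost perfect complex. So each $\Ext^i(E,\cO_\X)$ is finite dimensional.

We show by noetherian induction that all coherent sheaves have finite dimensional cohomology. Let $\Z\subset\X$ be an integral closed substack, and assume the claim for sheaves supported on proper closed subsets of $\Z$. For $G\in\Coh(\Z)$, the finiteness of $H^i(G)$ then depends only on the restriction of $G$ to the generic point. We use a second induction, on $i$.

Let $d$ be minimal such that $\omega=\sExt^d_\X(\cO_\Z,\cO_\X)$ is nonzero at the generic point of $\Z$. Given $G\in\Coh(\Z)$, put $E=\sHom(G,\omega)$. Generically we have $\sExt^j(E,\cO_\X)=0$ for $j<d$ and $\sExt^d(E,\cO_\X)\simeq G\otimes\sHom(\omega,\omega)$. The latter has $G$ as a direct summand. Consider the spectral sequence
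\[
H^a(\sExt^j(E,\cO_\X))\Rightarrow\Ext^{a+j}(E,\cO_\X).
\]
The differentials entering position $(i,d)$ come from terms with $a<i$. Those leaving it land in terms with $j<d$. All these terms are finite dimensional by induction, and so is the abutment. Hence $H^i(\sExt^d(E,\cO_\X))$ is finite dimensional, and so is $H^i(G)$.

Finally, $\X$ has finite cohomological dimension \cite[Thm.~1.4.2]{DrG}. So finiteness of cohomology over $k$ implies finiteness after every noetherian base change \cite[Prop.~2.4.7]{HLP}.
\end{proof}

The last two examples concern the remaining hypotheses. In both, $k$ is algebraically closed and $B=k\ps{s,t}$.

\begin{ex}[The diagonal of the target]\label{ex:target}
Let $\sS=\Spec k[s,t]$ and $\X=\X^\circ\times\bA^1_s$, with $\X^\circ$ as in Example \ref{ex:RP2}. This is flat and cohomologically proper over $\sS$. Let $\Gamma$ be the non-separated \'etale group scheme over $\sS$ with fiber $\bZ/2$ along $s=0$ and trivial fiber elsewhere. The stack $\Y=B\Gamma$ is finitely presented and has finite stabilizers. A map to $\Y$ is a $\bZ/2$-torsor on the locus $s=0$.

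The formal double cover of Example \ref{ex:RP2} defines a map $\xi\colon\Spf B\to\M=\Map_\sS(\X,\Y)$. It is not algebraizable on the line $s=0$. It is algebraizable on each line $t=cs$, because there the locus $s=0$ is the special fiber.

Suppose that $\M$ were formal algebraic. Then $\xi$ would lift to a chart $\Spf C\to\M$, with ideal of definition $J$. Over each line $t=cs$, the chart pulls back to a smooth algebraic space with a formal section, and this section is effective. So $J$ would vanish on all these lines, giving $JB=0$. Then $\xi$ would be algebraizable, a contradiction. Thus Theorem \ref{thm:main} fails for targets which only have affine stabilizers.
\end{ex}

\begin{ex}[Flatness]
Let $\X$ be the stack $B\Ga$ over the closed subscheme $s=0$ of $\Spec B$. It is cohomologically proper and has Tor amplitude $1$ over $B$. The character $e^{tu}$ of Example \ref{ex:BGa} defines a map $\oh\X\to B\Gm$. It is algebraizable on every line $t=cs$, but not on $s=0$. So flatness cannot be replaced by finite Tor amplitude in Theorem \ref{thm:ideal}.
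\end{ex}

\end{document}
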